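\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Frag}{\mathcal{L}^\Theta_x(\mathbb{M})}
\newcommand{\pre}[1]{{\preceq_{#1}}}

\begin{document}

\title{A short proof of the generalized Van Benthem characterization for guarded connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov \cite{Ol} characterized, by invariance under asimulations, the fragments of first-order logic generated by the bounded lattice operations, guarded connectives of degree at most $1$, and regular connectives of degree $2$. We give a short, self-contained proof of this theorem. It rests on one Boolean substitution and one lemma about saturated models, uses no normal forms, and allows infinitely many connectives.
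\end{quote}

\begin{quote}
{\bf Keywords.} model theory, modal logic, guarded connective, asimulation, saturated model, Van Benthem's theorem.
\end{quote}

Van Benthem's theorem \cite{vB} identifies modal logic with the bisimulation-invariant part of first-order logic. When classical negation is absent, bisimulations give way to non-symmetric relations. Kurtonina and de Rijke \cite{KdR} used directed simulations for negation-free modal languages, and Olkhovikov introduced asimulations for intuitionistic logic \cite{Ol13} and adapted them to its modal extensions \cite{Ol15}. In \cite{Ol} he assigned a notion of asimulation to every fragment generated by guarded connectives, and proved a characterization theorem for the fragments that he calls standard. More recent work in this direction treats negative modalities \cite{GMS} and bundled modalities \cite{DY}. We know of no other proof of the theorem of \cite{Ol} in its full generality.

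The hard part of that theorem is to show that, between saturated models, inclusion of theories is an asimulation. In \cite{Ol} this takes a lemma with fifteen cases, supported by a nine-part lemma on Boolean functions and a five-part lemma on modalities. The simplification offered here comes from not analysing arbitrary applications of a connective. For each Boolean function $f$ we select one set $K$ of its instances, all produced by the same substitution. This set already determines the relation that the definition of asimulation attaches to $f$, and it is closed under conjunction or under disjunction. A single saturation lemma, valid for any set with such a closure property, then carries the relation through a quantifier. Degree $2$ needs only a second application of that lemma.

Several ingredients are inherited. The route through saturated models and compactness is the usual one \cite[Sections 2.5--2.6]{BdRV}; it is followed in \cite{Ol} and treated abstractly in \cite{Car}. Lemma \ref{L:step} below is the familiar Hennessy--Milner argument, stated for an arbitrary set of formulas. The classification of Boolean functions, the fact that rest functions can express $p\wedge\neg q$ or $p\to q$, and the appeal to distributivity in degree $2$ all come from \cite{Ol}, as does the argument for the easy direction. Lifting relations one layer at a time is standard in coalgebraic logic; see \cite{Cir,KKV}. The only results that we use without proof are first-order compactness and the existence of $\omega$-saturated elementary extensions.

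Section \ref{S:Prel} sets up notation, and Section \ref{S:bool} recalls the standard fragments and constructs $K$. Section \ref{S:Asim} defines asimulations and proves invariance. Section \ref{S:Sat} treats saturated models, and Section \ref{S:Main} derives the theorem. Section \ref{S:Con} comments on its scope.

\section{Preliminaries}\label{S:Prel}

Fix a vocabulary $\Theta$ consisting of binary letters $R_1,R_2,\ldots$ and some of the unary letters $P_1,P_2,\ldots$. Models are $\Theta$-models. Unless stated otherwise, a \emph{formula} is a first-order $\Theta$-formula without identity and with at most $x$ free. We identify logically equivalent formulas.

A \emph{guard} is a non-empty sequence $S=(S_1,\ldots,S_m)$ of binary letters. An element $a'$ is an \emph{$S$-successor} of $a$ if there are $a=a_0,a_1,\ldots,a_m=a'$ with $S_i(a_{i-1},a_i)$ for all $i$. This relation is first-order definable. The formula $\Diamond_S\psi$ says that $\psi$ holds at some $S$-successor of $x$, and $\Box_S\psi$ says that it holds at all of them. We call $\Diamond_S$ and $\Box_S$ \emph{operators} and usually omit the guard. In an expression such as $\Box\Diamond\psi$ the two guards may differ.

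A \emph{guarded connective of degree $d\geq 0$} is an expression
\[
\mu=Q_1\cdots Q_d\,f,
\]
where $f\colon\{0,1\}^n\to\{0,1\}$ is a Boolean function, called the \emph{core}, and the $Q_i$ are alternately boxes and diamonds. Its application to formulas $\bar\psi=(\psi_1,\ldots,\psi_n)$ is $\mu(\bar\psi)=Q_1\cdots Q_d\,f(\bar\psi)$. Expressions equivalent to a connective of smaller degree are excluded; in particular, $\Diamond\bot$ and $\Box\top$ are not connectives of degree $1$.

For a set $L$ of formulas, let $\mu[L]$ be the set of all applications of $\mu$ to members of $L$. The \emph{fragment} $\Frag$ generated by a set $\mathbb{M}$ of connectives is the least $L$ that contains the atoms $P_i(x)$, $P_i\in\Theta$, and satisfies $\mu[L]\subseteq L$ for all $\mu\in\mathbb{M}$.

A set $\Gamma$ of formulas is \emph{conjunctive} if it contains $\top$ and is closed under $\wedge$. It is \emph{disjunctive} if it contains $\bot$ and is closed under $\vee$. We write $\neg\Gamma=\{\neg\gamma\mid\gamma\in\Gamma\}$ and $Q\Gamma=\{Q\gamma\mid\gamma\in\Gamma\}$.

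Given models $M_1,M_2$, whose domains $U_1,U_2$ we regard as disjoint, put
\[
W=(U_1\times U_2)\cup(U_2\times U_1).
\]
A relation $Z\subseteq W$ \emph{preserves} $\psi$ if $a\mathrel{Z}b$ and $a\models\psi$ imply $b\models\psi$, each element being evaluated in its own model. Let $\pre{\Gamma}$ be the largest subset of $W$ that preserves all members of $\Gamma$. Enlarging $\Gamma$ shrinks $\pre{\Gamma}$, and $\pre{\neg\Gamma}=(\pre{\Gamma})^{-1}$.

\section{Standard fragments and Boolean functions}\label{S:bool}

Order $\{0,1\}^n$ coordinatewise. A Boolean function is a \emph{rest function} if it is neither monotone nor anti-monotone. The \emph{pattern} of $f$ on a chain $u\leq v\leq w$ is $(f(u),f(v),f(w))$. We say that $f$ is \emph{FTF} if it has pattern $(0,1,0)$ on some chain, and \emph{TFT} if it has pattern $(1,0,1)$ on some chain. Both kinds are rest functions.

\begin{definition}
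The \emph{special} connectives are $\Diamond f$, for a rest function $f$ that is not FTF, and $\Box f$, for a rest function $f$ that is not TFT.

The \emph{regular} connectives of degree $2$ are $\Box\Diamond f$, for a non-constant $f$ that is not FTF, and $\Diamond\Box f$, for a non-constant $f$ that is not TFT.

A connective is \emph{standard} if it has degree at most $1$ or is regular of degree $2$. A fragment is \emph{standard} if it is generated by standard connectives.
\end{definition}

Every Boolean function belongs to exactly one row of the table in the next lemma.

\begin{lemma}\label{L:bool}
Let $L$ be both conjunctive and disjunctive, and put $A=\pre{L}$. Given a Boolean function $f$, let $K$ be the set in its row below. Then $K\subseteq f[L]$, and the last two columns are correct.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|l}
 & $f$ & $K$ & $K$ is & $\pre{K}$\\ \hline
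$1$ & constant & $\{f\}$ & conjunctive if $f=\top$ & $W$\\
$2$ & non-constant monotone & $L$ & conj.\ and disj. & $A$\\
$3$ & non-constant anti-monotone & $\neg L$ & conj.\ and disj. & $A^{-1}$\\
$4$ & FTF & $\{\psi\wedge\neg\chi\mid\psi,\chi\in L\}$ & conjunctive & $A\cap A^{-1}$\\
$5$ & rest, not FTF & $\{\neg\psi\vee\chi\mid\psi,\chi\in L\}$ & disjunctive & $A\cap A^{-1}$
\end{tabular}
\end{center}
Moreover, $L\cup\neg L\subseteq K$ in rows $4$ and $5$.
\end{lemma}

\begin{proof}
Row $1$ is trivial. For a chain $u\leq v\leq w$ and $\psi,\chi\in L$, put
\[
\tau_i=u_i\vee(v_i\wedge\psi)\vee(w_i\wedge\chi)\in L,
\]
reading $0,1$ as $\bot,\top$. The tuple $\bar\tau$ takes the value $w$ where $\chi$ holds, $v$ where $\psi\wedge\neg\chi$ holds, and $u$ elsewhere. So the patterns
\[
(0,0,1),\qquad(1,1,0),\qquad(0,1,0),\qquad(1,0,1)
\]
make $f(\bar\tau)$ equal to $\chi$, $\neg\chi$, $\psi\wedge\neg\chi$, $\neg\psi\vee\chi$, respectively. To get $K\subseteq f[L]$, it suffices to find these four patterns in rows $2$--$5$, in this order. In rows $2$ and $3$ use the chain $\bar0\leq\bar0\leq\bar1$. In row $4$ use the definition of FTF. In row $5$ there are $v\leq w$ with values $0,1$ and $v'\leq w'$ with values $1,0$. Since $f$ is not FTF, the chain $\bar0\leq v'\leq w'$ forces $f(\bar0)=1$. Hence $\bar0\leq v\leq w$ has pattern $(1,0,1)$.

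The closure properties follow from De Morgan's laws. In rows $4$ and $5$, setting $\psi=\top$ or $\chi=\bot$ shows that $K$ contains $L\cup\neg L$. As $K$ consists of Boolean combinations of members of $L$, we get $\pre{K}=A\cap A^{-1}$. The other entries of the last column are immediate.
\end{proof}

\section{Asimulations}\label{S:Asim}

Operators act on relations as well as on formulas. For $Z\subseteq W$, define subsets $\Diamond Z$ and $\Box Z$ of $W$ as follows, successors being taken along the guard of the operator:
\begin{itemize}
\item $(a,b)\in\Diamond Z$ iff for each successor $a'$ of $a$ there is a successor $b'$ of $b$ with $a'\mathrel{Z}b'$;
\item $(a,b)\in\Box Z$ iff for each successor $b'$ of $b$ there is a successor $a'$ of $a$ with $a'\mathrel{Z}b'$.
\end{itemize}
Both operations are monotone in $Z$, and $(\Diamond Z)^{-1}=\Box(Z^{-1})$. For $A\subseteq W$ and a connective $\mu$, define $\widehat\mu(A)\subseteq W$ by recursion on the degree:
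\begin{align*}
\widehat f(A)&=\begin{cases}
W&\text{if $f$ is constant,}\\
A&\text{if $f$ is non-constant monotone,}\\
A^{-1}&\text{if $f$ is non-constant anti-monotone,}\\
A\cap A^{-1}&\text{if $f$ is a rest function;}
\end{cases}\\
\widehat{Q\nu}(A)&=\begin{cases}
QA\cap Q(A^{-1})&\text{if $Q\nu$ is special,}\\
Q(\widehat\nu(A))&\text{otherwise.}
\end{cases}
\end{align*}

\begin{definition}\label{D:asim}
An \emph{$\Frag$-asimulation} between $M_1$ and $M_2$ is a non-empty $A\subseteq W$ that preserves the atoms $P_i(x)$ and satisfies $A\subseteq\widehat\mu(A)$ for every $\mu\in\mathbb{M}$. A formula is \emph{invariant} under $\Frag$-asimulations if each of them, between any two models, preserves it.\footnote{Preservation concerns the pairs in both halves of $W$. This is how \cite[Definition 1]{Ol} is used in the proofs of that paper.}
\end{definition}

This is \cite[Definition 2]{Ol} with the auxiliary relations eliminated. For $\mu$ of degree $d$ with core $f$, that definition asks for relations $A_1,\ldots,A_{d+1}$ ending in $A_{d+1}=A$. Here $A_1=\widehat f(A)$, or $A_1$ is arbitrary if $f$ is constant. Consecutive relations satisfy the condition (forth) or (back), which says $A_{i+1}\subseteq QA_i$ for the $i$-th operator $Q$ from the inside. If the innermost part $Qf$ is special, the first step is instead $A_1=A$ together with (s-forth) or (s-back), which says $A_2\subseteq QA\cap Q(A^{-1})$.

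By monotonicity, each auxiliary relation may be taken as large as its condition permits. So for $d\geq1$ such a sequence exists iff $A\subseteq\widehat\mu(A)$. For $d=0$ and non-constant $f$ the requirement is $A=\widehat f(A)$. This too is equivalent to $A\subseteq\widehat f(A)$, because $A\subseteq A^{-1}$ implies $A=A^{-1}$.

\begin{example}
Intuitionistic implication is $\Box(p\to q)$. Its core is TFT, so it contributes the condition $A\subseteq\Box(A\cap A^{-1})$. The connective $\Box\Diamond(p\to q)$ is regular and contributes $A\subseteq\Box(\Diamond A\cap\Diamond(A^{-1}))$.
\end{example}

We shall use the following \emph{duality}. Let $\neg\mu$ result from $\mu$ by exchanging boxes with diamonds and negating the core. Negation exchanges monotone with anti-monotone functions and FTF with TFT, so $\neg\mu$ is special, or standard, iff $\mu$ is. The identity $(\Diamond Z)^{-1}=\Box(Z^{-1})$ and induction on the degree give the first of the equations
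\[
\widehat{\neg\mu}(A)=\widehat\mu(A)^{-1},\qquad
\pre{(\neg\mu)[L]}=(\pre{\mu[L]})^{-1},
\]
and $(\neg\mu)[L]=\neg(\mu[L])$ gives the second. Hence, in proving either inclusion between $\widehat\mu(A)$ and $\pre{\mu[L]}$, we may assume that the innermost operator of $\mu$, if there is one, is a diamond.

\begin{lemma}\label{L:easy}
For any connective $\mu$ and any set $L$ of formulas, $A\subseteq\pre{L}$ implies $\widehat\mu(A)\subseteq\pre{\mu[L]}$.
\end{lemma}

\begin{proof}
Fix $\bar\psi$ from $L$, and let $t(a)$ be the tuple of truth values of $\bar\psi$ at $a$. Then $a\mathrel{A}b$ implies $t(a)\leq t(b)$, so $\widehat f(A)$ preserves $f(\bar\psi)$ in each of the four clauses defining $\widehat f$. Also, if $Z$ preserves $\theta$, then $QZ$ preserves $Q\theta$. By induction on the degree and duality, only the case of a special $\Diamond f$ remains.

Let $(a,b)\in\Diamond A\cap\Diamond(A^{-1})$, and let $a'$ be a successor of $a$ with $f(t(a'))=1$. Then $b$ has successors $b',b''$ with $t(b'')\leq t(a')\leq t(b')$. Since $f$ is not FTF, it takes the value $1$ at $t(b')$ or at $t(b'')$. Thus $b\models\Diamond f(\bar\psi)$.
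\end{proof}

\begin{corollary}\label{C:easy}
Every formula of $\Frag$ is invariant under $\Frag$-asimulations.
\end{corollary}

\begin{proof}
Let $L$ be the set of formulas preserved by an asimulation $A$. It contains the atoms. For $\mu\in\mathbb{M}$ we have $A\subseteq\widehat\mu(A)\subseteq\pre{\mu[L]}$, that is, $\mu[L]\subseteq L$. Hence $\Frag\subseteq L$.
\end{proof}

\section{Asimulations over saturated models}\label{S:Sat}

A model is \emph{$\omega$-saturated} if every set of formulas in $x$ that uses finitely many parameters from the model, and is finitely satisfiable in it, is satisfied by one of its elements. Every model has an $\omega$-saturated elementary extension \cite[Section 5.1]{CK}. Throughout this section, $M_1$ and $M_2$ are $\omega$-saturated.

\begin{lemma}\label{L:step}
If $\Gamma$ is conjunctive, then $\pre{\Diamond\Gamma}\subseteq\Diamond(\pre{\Gamma})$. If $\Gamma$ is disjunctive, then $\pre{\Box\Gamma}\subseteq\Box(\pre{\Gamma})$.
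\end{lemma}

\begin{proof}
Let $\Gamma$ be conjunctive, $a\preceq_{\Diamond\Gamma}b$, and $a'$ a successor of $a$. If $\gamma$ is a conjunction of finitely many members of $\Gamma$ true at $a'$, then $\gamma\in\Gamma$ and $a\models\Diamond\gamma$, so $b\models\Diamond\gamma$. Therefore
\[
\{\text{``$x$ is a successor of $b$''}\}\cup\{\gamma\in\Gamma\mid a'\models\gamma\}
\]
is finitely satisfiable in the model of $b$. An element $b'$ satisfying this set is a successor of $b$ with $a'\preceq_\Gamma b'$. For the second claim, apply the first to $\neg\Gamma$ and take converses.
\end{proof}

\begin{lemma}\label{L:key}
Let $L$ be both conjunctive and disjunctive, and put $A=\pre{L}$. Then $\pre{\mu[L]}\subseteq\widehat\mu(A)$ for every standard connective $\mu$.
\end{lemma}

\begin{proof}
By duality we may assume that $\mu$ is $f$, $\Diamond f$ or $\Box\Diamond f$. Take $K\subseteq f[L]$ from Lemma \ref{L:bool}. Then $\mu[L]$ contains $K$, $\Diamond K$ or $\Box\Diamond K$, respectively, and it suffices to prove the inclusion with this smaller set in place of $\mu[L]$.

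\emph{Degree $0$.} The last column of the table says that $\pre{K}=\widehat f(A)$.

\emph{Degree $1$.} Here $f\neq\bot$. In rows $1$--$4$, the connective $\Diamond f$ is not special and $K$ is conjunctive, so Lemma \ref{L:step} gives
\[
\pre{\Diamond K}\subseteq\Diamond(\pre{K})=\Diamond(\widehat f(A))=\widehat{\Diamond f}(A).
\]
In row $5$, the connective is special and $K$ contains the conjunctive sets $L$ and $\neg L$, so Lemma \ref{L:step} gives
\[
\pre{\Diamond K}\subseteq\pre{\Diamond L}\cap\pre{\Diamond\neg L}\subseteq\Diamond A\cap\Diamond(A^{-1})=\widehat{\Diamond f}(A).
\]

\emph{Degree $2$.} Regularity puts $f$ in row $2$, $3$ or $5$, where $K$ is disjunctive. So is $\Diamond K$, since $\Diamond\bot=\bot$ and $\Diamond$ distributes over $\vee$. By Lemma \ref{L:step} and the inclusion just proved,
\[
\pre{\Box\Diamond K}\subseteq\Box(\pre{\Diamond K})\subseteq\Box(\widehat{\Diamond f}(A))=\widehat{\Box\Diamond f}(A).\qedhere
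\]
\end{proof}

\begin{corollary}\label{C:sat}
Let $\mathbb{M}\supseteq\{\wedge,\vee,\top,\bot\}$ be a set of standard connectives, and let $L=\Frag$. If $A=\pre{L}$ is non-empty, then it is an $\Frag$-asimulation.
\end{corollary}

\begin{proof}
The atoms belong to $L$, so $A$ preserves them. For $\mu\in\mathbb{M}$ we have $\mu[L]\subseteq L$, whence $A\subseteq\pre{\mu[L]}\subseteq\widehat\mu(A)$ by Lemma \ref{L:key}.
\end{proof}

\section{The main result}\label{S:Main}

The following is \cite[Theorem 1]{Ol}, without its assumption that $\mathbb{M}$ is finite.

\begin{theorem}\label{T:main}
Let $\mathbb{M}\supseteq\{\wedge,\vee,\top,\bot\}$ be a set of standard connectives. A $\Theta$-formula $\varphi(x)$ is logically equivalent to a formula of $\Frag$ iff it is invariant under $\Frag$-asimulations.
\end{theorem}

\begin{proof}
Corollary \ref{C:easy} gives one direction. For the other, let $\varphi$ be invariant, and put $L=\Frag$ and $\Gamma=\{\psi\in L\mid\varphi\models\psi\}$. As $\Gamma$ is conjunctive, by compactness it suffices to show that $\Gamma\models\varphi$.

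Let $M_2,b\models\Gamma$, and let $\Delta$ be the set of members of $L$ false at $b$. The set $\{\varphi\}\cup\neg\Delta$ is satisfiable. Otherwise, since $\Delta$ is disjunctive, compactness would give $\chi\in\Delta$ with $\varphi\models\chi$, and this $\chi$ would be a member of $\Gamma$ false at $b$. So take $M_1,a\models\{\varphi\}\cup\neg\Delta$. Then $a\preceq_L b$.

Passing to elementary extensions does not change the formulas true at $a$ and $b$, so we may assume that $M_1$ and $M_2$ are $\omega$-saturated. By Corollary \ref{C:sat}, $\pre{L}$ is then an asimulation. It contains $(a,b)$, and $a\models\varphi$, so $b\models\varphi$.
\end{proof}

\section{Conclusion}\label{S:Con}

Besides allowing infinite $\mathbb{M}$, the proof gives a second extension anticipated in the last section of \cite{Ol}. The theorem holds over the models of any first-order theory $T$, with both equivalence and invariance restricted to those models. One only has to read consequence and satisfiability modulo $T$ in Section \ref{S:Main}, since elementary extensions preserve $T$.

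Regularity was used once, to make $\Diamond K$ disjunctive in Lemma \ref{L:key}. It cannot simply be dropped.

\begin{example}
Let $\Box=\Box_{R_1}$ and $\Diamond=\Diamond_{R_2}$. Take $\mu=\Box\Diamond(p\wedge\neg q)$, $\mathbb{M}=\{\wedge,\vee,\top,\bot,\mu\}$, and $P_1,P_2\in\Theta$. Every asimulation satisfies $A\subseteq\Box\Diamond(A\cap A^{-1})$, so $\varphi=\Box\Diamond(\neg P_1\vee P_2)$ is invariant.

Consider the model with just the following atomic facts. The letter $P_1$ holds at $c_1,c_2$, and $P_2$ holds at $c_2$. The $R_2$-successors of $d,d',e$ form the sets $\{c_0,c_1\}$, $\{c_1,c_2\}$, $\{c_1\}$, respectively. The $R_1$-successors of $a$ are $d,d'$, and that of $b$ is $e$. Then $\varphi$ is true at $a$ and false at $b$.

All applications of $\mu$ hold vacuously at the $c_i$, so the truth value of each formula of $\Frag$ is non-decreasing along $c_0,c_1,c_2$. Thus, for $\psi,\chi\in\Frag$, if $\psi\wedge\neg\chi$ holds at $c_0$ and $c_2$, it holds at $c_1$. It follows that at each of $a$ and $b$, the formula $\mu(\psi,\chi)$ is true iff $c_1\models\psi\wedge\neg\chi$. So $a$ and $b$ agree on $\Frag$, and $\varphi$ is equivalent to no formula of this fragment.
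\end{example}

A characterization covering such connectives would therefore need a different notion of asimulation.

\end{document}
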